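\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pay}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\err}{\mathrm{err}}

\begin{document}
\title{The Full Reach of Dominantly Truthful Multi-task Peer Prediction with a Finite Number of Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

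\begin{abstract}
In multi-task peer prediction, participants answer several similar multiple-choice questions and are paid by comparing their answers. Honest reporting is dominant when the expected payment is an information-monotone mutual information. With $T$ tasks, this payment must also be a polynomial of degree at most $T$. The determinant and volume mutual informations (DMI and VMI) supply examples, and a recent impossibility result shows that every example vanishes on singular joint distributions.

We show that, up to approximation, this is the only obstruction, and we count the tasks that are needed. We obtain
\begin{itemize}
\item a completeness theorem: a continuous information-monotone mutual information is a uniform limit of polynomial ones if and only if it vanishes on singular distributions. Away from these distributions, Lipschitz measures are approximated at the optimal rate $1/T$;
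\item effort incentives within $\epsilon$ of the first best, in exact equilibrium and for arbitrary compact sets of effort levels. The worst-case number of tasks is $\Theta(1/\epsilon)$ for Lipschitz instances and $\Theta(\log(1/\epsilon))$ for a fixed finite instance.
\end{itemize}

The earlier guarantee for VMI-Mechanisms needed finitely many effort levels and approximate equilibria, and did not bound the number of tasks in terms of $\epsilon$. Our main tool is a smoothing method that preserves information-monotonicity exactly.
\end{abstract}

\section{Introduction}

A platform that collects film ratings, or asks workers to grade essays, usually cannot check what it is told. Peer prediction \cite{MRZ05} rewards each participant by comparing her reports with those of a peer. In the multi-task setting, Alice and Bob answer the same $T$ questions, each with $C$ choices. The designer wants a \emph{dominantly truthful} mechanism, in which honest reporting maximizes each participant's expected payment whatever report strategy the other uses.

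Kong and Schoenebeck \cite{KS19} achieve this by paying a mutual information that is \emph{information-monotone}, meaning that garbling one's reports never increases it. With infinitely many tasks, any such measure can be paid. With $T$ tasks, the expected payment is a polynomial of degree at most $T$ in the joint distribution $U$ of the reports. Kong found the first monotone polynomial, $\det(U)^2$ \cite{Kong20}, and then a family of them, the polynomial VMIs \cite{Kong22}. VMI-Mechanisms come close to the optimal effort incentives, provided that there are finitely many effort levels and that the participants settle for an approximate equilibrium. On the negative side, every monotone polynomial that vanishes at independence vanishes whenever $\det U=0$ \cite{Kong26}.

These results leave two questions. Which payments can a finite number of tasks reach? How many tasks does it take? We answer them as follows.
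\begin{itemize}
\item \textbf{Completeness} (Theorem~\ref{thm:main}). The uniform distance from a continuous monotone measure $F$ to the polynomial ones is exactly the maximum of $F$ over singular distributions. Away from singular distributions, every Lipschitz $F$ is approximated with error $O(1/T)$, and this is optimal. If $F$ is also at most a multiple of the distance to singularity, the error is $O(\log T/T)$ everywhere.
\item \textbf{Optimal effort incentives} (Theorem~\ref{thm:effort}). The requester can come within $\epsilon$ of the first-best utility in an exact equilibrium, with any compact sets of effort levels. Lipschitz instances need $O(1/\epsilon)$ tasks and finite instances need $O(\log(1/\epsilon))$. We match both bounds from below.
\end{itemize}
For example, Shannon mutual information of binary signals is a uniform limit of exactly truthful finite-task payments. VMIs are not complete in this sense, even if we allow their sums and products (Example~\ref{ex:vmi}). With more tasks, our effort mechanisms can also make every realized payment bounded and non-negative (Corollary~\ref{cor:ll}).

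The difficulty is that a polynomial close to a monotone function need not be monotone. Convolution preserves monotonicity in one variable, but it does not commute with garbling. Our starting point is that the damage is small: smoothing at scale $1/T$ violates monotonicity under a strategy $S$ by only $O((1-|\det S|)/T)$. A small multiple of a strictly monotone function can absorb this violation. Near singular matrices, smoothing must also preserve a factor $\det(U)^2$, and the correcting term must itself survive smoothing. A weight built from all the minors of $U$ meets both needs.

\subsection{Related Work}

Dasgupta and Ghosh \cite{DG13} introduced the multi-task setting, and Shnayder et al.\ \cite{SAFP16} extended their mechanism beyond binary signals. We work in the mutual information framework of \cite{KS19}. The closest work is \cite{Kong22} (see also the journal version \cite{Kong24}). We take from it the effort model, the optimization goal, and the idea of approximating a threshold payment.

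Two recent papers study all polynomial measures. For binary signals and measures that are monotone on both sides, Aznag et al.\ \cite{ABCHVW26} show that squared DMI is unique up to scale with four or five tasks, and not with six. Kong \cite{Kong26} proves for every $C$ that polynomial measures are divisible by $\det(U)^2$, so that $2C$ tasks are necessary. That paper also treats unequal alphabets and gives further polynomial constructions. Theorem~\ref{thm:main} is a quantitative converse to its necessary condition. As in these papers, a participant uses one report strategy on all tasks. Frongillo \cite{Fro26} studies strategies that couple the tasks.

Shape-preserving polynomial approximation is classical \cite{LZ68,KLPS11}, and we borrow its use of non-negative Jackson-type kernels. We also use McShane's extension formula \cite{McS34} and a version of Le Cam's deficiency \cite{LeC64}. We know of no earlier approximation theorem of this kind for the garbling order.

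\subsection{Multi-task Peer Prediction and Mutual Information}

\paragraph{Multi-task Peer Prediction} Fix $C\ge2$. Let $\Mat=\R^{C\times C}$, and let $L\subset\Mat$ be the set of joint distributions, with rows indexed by Alice's signal. The signal pairs on the $T$ tasks are i.i.d.\ with prior $U\in L$. A mechanism maps the reports to two payments.

\paragraph{Report Strategy Model} A report strategy is a column-stochastic $C\times C$ matrix, which we simply call \emph{stochastic}. Under strategies $S_A,S_B$, the reports have joint distribution $S_AUS_B^\top$. The expected payments $\Pay_A,\Pay_B$ are functions of this distribution. We write $U'\preceq U$ if $U'=SU$ for some stochastic $S$.

\begin{definition}[Dominantly truthful]
A mechanism is dominantly truthful if $\Pay_A(SU)\le\Pay_A(U)$ and $\Pay_B(US^\top)\le\Pay_B(U)$ for all $U\in L$ and all stochastic $S$, and both inequalities are strict when $\det U\neq0$ and $S$ is uninformative (has equal columns).
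\end{definition}

\begin{definition}[Information-monotonicity]
A function $f$ of matrices is \emph{monotone} if $f(SU)\le f(U)$ for all stochastic $S$. It is \emph{strictly monotone} if, in addition, the inequality is strict whenever $\det U\ne0$ and $S$ is not a permutation matrix. It is \emph{two-sided} if $U\mapsto f(U^\top)$ is monotone as well. A \emph{mutual information} (MI) is a monotone function $L\to[0,\infty)$ that vanishes on independent distributions.
\end{definition}

A monotone function is invariant under row permutations, since these can be undone.

\begin{lemma}[\cite{Kong22}]\label{lem:ube}
The expected payments of a $T$-task mechanism are polynomials of degree at most $T$. If $P,Q$ are strictly monotone polynomial MIs of degree at most $T$, then some dominantly truthful $T$-task mechanism has $\Pay_A(U)=P(U)$ and $\Pay_B(U)=Q(U^\top)$.
\end{lemma}
\begin{proof}
The probability of a sequence of $T$ report pairs is a monomial of degree $T$. Conversely, a monomial of degree $k\le T$ is the expectation of a product of indicators on $k$ different tasks.
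\end{proof}

\begin{fact}[\cite{Kong26}]\label{fact:sing}
Every polynomial MI vanishes at every $U\in L$ with $\det U=0$.
\end{fact}
For completeness, Appendix~\ref{app:more} contains a short proof.

\paragraph{Notation} We write $\|U\|=\sum_{ij}|u_{ij}|$ and $\Ball=\{U\in\Mat:\|U\|\le1\}\supset L$. Lipschitz constants refer to this norm. It satisfies $\|XY\|\le\|X\|\|Y\|$, and $\|SU\|,\|US^\top\|\le\|U\|$ for stochastic $S$. We put $x_+=\max\{x,0\}$. The letters $K,K_1,K_2,c$ denote positive constants that depend only on $C$, and $K$ may change from line to line.

\section{Completeness of Polynomial Mutual Information}

This section shows that polynomial MIs approximate every continuous MI as well as Fact~\ref{fact:sing} permits.

\subsection{Distance to Singularity}

\begin{definition}
For $U\in\Mat$, let $\sigma(U)=\min\{\|U-V\|:V\in\Mat,\ \det V=0\}$.
\end{definition}

\begin{lemma}\label{lem:sigma}
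The function $\sigma$ is $1$-Lipschitz, monotone and two-sided. If $U$ is invertible, then $\sigma(U)=1/\max_{ij}|(U^{-1})_{ij}|$.
\end{lemma}
\begin{proof}
A distance function is $1$-Lipschitz. Garbling on either side preserves singularity and does not increase distances, which gives monotonicity. If $(U+Z)x=0$ with $x\ne0$, then $x=-U^{-1}Zx$, and so $\|Z\|\max_{ij}|(U^{-1})_{ij}|\ge1$. Conversely, adding $-1/(U^{-1})_{ij}$ to the entry $u_{ji}$ makes the determinant zero.
\end{proof}

For an MI $F$, let $\err_T(F)$ be the infimum of $\sup_L|F-P|$ over polynomial MIs $P$ of degree at most $T$.

\begin{theorem}[Completeness]\label{thm:main}
Let $F$ be a continuous MI.
\begin{description}
\item[Limit] $\displaystyle\lim_{T\to\infty}\err_T(F)=\max\{F(U):U\in L,\ \det U=0\}$.
\item[Local rate] For all $\tau,\epsilon\in(0,1]$, some polynomial MI is within $\epsilon$ of $F$ on $\{U\in L:\sigma(U)\ge\tau\}$. If $F$ is Lipschitz, degree $O(1/\epsilon)$ suffices, with a constant depending on $C$, $F$ and $\tau$.
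\item[Uniform rate] If $F$ is $1$-Lipschitz and $F\le(\sigma-\tau)_+$ for some $0\le\tau\le\frac12$, then for $T\ge2C$,
\[\err_T(F)\le K\,\frac{\log\min\{T,1/\tau\}}{T}\qquad(\text{with }1/0=\infty).\]
\item[Lower bound] For $F=(\sigma-\frac1{2C})_+$, every polynomial of degree at most $T$ has error at least $c/T$ somewhere on $\{U\in L:\sigma(U)\ge\frac1{4C}\}$.
\end{description}
The approximating polynomials can be chosen strictly monotone, and two-sided if $F$ is two-sided.
\end{theorem}

\begin{corollary}
A continuous MI is a uniform limit of Alice's expected payments in dominantly truthful finite-task mechanisms if and only if it vanishes on singular distributions. For $C=2$, this holds for every continuous MI.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:ube}. For necessity, fix an uninformative strategy $S_0$. In any such mechanism, $\Pay_A(U)-\Pay_A(S_0U)$ is a polynomial MI. By Fact~\ref{fact:sing}, $\Pay_A(U)=\Pay_A(S_0U)$ for singular $U$. This identity passes to the limit $F$, and $F(S_0U)=0$. When $C=2$, singular distributions are independent.
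\end{proof}

\subsection{Smoothing Method}

The core of Theorem~\ref{thm:main} is the following statement. It covers matrices with negative entries too, which Section~\ref{sec:opt} will need.

\begin{theorem}[Monotone smoothing]\label{thm:smooth}
Let $0\le\tau\le\frac12$. Let $f:\Mat\to[0,1]$ be monotone, $1$-Lipschitz, and zero wherever $\sigma\le\tau$. For every $T\ge2C$ there is a polynomial $P$ of degree at most $T$, divisible by $\det^2$, that is non-negative and strictly monotone on $\Ball$ and satisfies
\[\sup_{\Ball}|P-f|\le K\,\frac{\log\min\{T,1/\tau\}}{T}.\]
If $f$ is two-sided, so is $P$.
\end{theorem}

\paragraph{Proof outline for Theorem~\ref{thm:smooth}} We look for $P=\det^2\cdot G$. This is monotone if $\lambda^2G(SU)\le G(U)$, where $\lambda=|\det S|$. We start from $f/\det^2$ and add a small multiple of a weight $w$, which is a negative power of a rescaled largest minor of $U$. The sum satisfies the required inequality with slack proportional to $(1-\lambda)w(U)$. The same weight bounds the slope of the sum, and it varies slowly. Convolution at scale $1/T$ therefore costs only $O((1-\lambda)w(U)/T)$, which the slack pays for. Our kernel has a compactly supported Fourier transform, so the convolution is exponentially close to a Taylor polynomial of degree $O(T)$. Appendix~\ref{app:smooth} gives the full proof.

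\subsection{Approximating a Mutual Information}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Lambda\ge1$ and $U\in\Mat$, define
\[F_\Lambda(U)=\min_{V\in L}\{F(V)+\Lambda\|U-V\|\}.\]
This function is non-negative and $\Lambda$-Lipschitz. It is monotone, because for a minimizer $V$,
\[F_\Lambda(SU)\le F(SV)+\Lambda\|SU-SV\|\le F_\Lambda(U).\]
In the same way it is two-sided if $F$ is. On $L$ we have $F_\Lambda\le F$, with equality if $F$ is $\Lambda$-Lipschitz. By uniform continuity, $F_\Lambda\to F$ uniformly on $L$ as $\Lambda\to\infty$.

For the uniform rate, apply Theorem~\ref{thm:smooth} to $\min\{F_1,(\sigma-\tau)_+,1\}$, which equals $F$ on $L$.

For the local rate, let $B=\max_LF$ and
\[f=\min\{F_\Lambda,\ B,\ B(2\sigma/\tau-1)_+\}.\]
This function is bounded, Lipschitz, monotone, and zero where $\sigma\le\tau/2$. After rescaling, Theorem~\ref{thm:smooth} approximates it within $O(1/T)$. On $L$ we have $0\le f\le F$, and $f=F_\Lambda$ where $\sigma\ge\tau$. Taking $\Lambda$ large proves the local rate.

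For the limit, let $\nu$ be the stated maximum. Fact~\ref{fact:sing} gives $\err_T(F)\ge\nu$. Given $\epsilon>0$, compactness gives $\tau\in(0,1]$ such that $F\le\nu+\epsilon$ where $\sigma\le\tau$. For large $\Lambda$, the function $f$ above is then within $\nu+\epsilon$ of $F$ on all of $L$. Hence $\limsup_T\err_T(F)\le\nu+\epsilon$.

For the lower bound, let $U_x=\mathrm{diag}(x,\frac{1-x}{C-1},\dots,\frac{1-x}{C-1})$ with $\frac1{4C}\le x\le\frac3{4C}$. Lemma~\ref{lem:sigma} gives $\sigma(U_x)=x$, so $F(U_x)=(x-\frac1{2C})_+$. Up to a linear term and a change of scale, this is the absolute value function. Now apply Fact~\ref{fact:abs}.
\end{proof}

\begin{example}[VMI is not complete]\label{ex:vmi}
Let $C=2$ and $U(s,t)=\frac12\left[\begin{smallmatrix}s&t\\1-s&1-t\end{smallmatrix}\right]$. Put
\[U_0=U(\tfrac23,\tfrac13),\qquad U_1=U(1,\tfrac12),\qquad U_2=U(\tfrac12,0),\qquad U_3=U(1,0).\]
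A VMI is a weighted volume of the lower set $\{U':U'\preceq U\}$. In the square $(s,t)\in[0,1]^2$, the lower sets of $U_1$ and $U_2$ are given by $0\le2t-s\le1$ and by $0\le2s-t\le1$. Their intersection is the lower set of $U_0$, and the lower set of $U_3$ is the whole square.

So the values of any VMI at $(U_0,\dots,U_3)$ form a non-negative combination of $(1,1,1,1)$, $(0,1,0,1)$, $(0,0,1,1)$ and $(0,0,0,1)$. This property is preserved by sums, products and limits, and it implies $F(U_1)+F(U_2)\le F(U_0)+F(U_3)$. The MI $F=\min\{|\det|,\frac18\}$ has values $(\frac1{12},\frac18,\frac18,\frac18)$ and violates this inequality. By Theorem~\ref{thm:main}, it is still a uniform limit of polynomial MIs.
\end{example}

\section{Optimizing Multi-task Peer Prediction}\label{sec:opt}

We now apply the smoothing method to the effort problem of \cite{Kong22}.

\paragraph{Effort Strategy Model} Full effort produces a joint distribution $U_G\in L$. Participant $i\in\{A,B\}$ chooses a stochastic noise matrix $N_i$ from a set $\N_i$ and bears the cost $e_i(N_i)$. The signals then have joint distribution $U=N_AU_GN_B^\top$, which is worth $v(U)$ to the requester. In a dominantly truthful mechanism, honest reporting is optimal after any choice of efforts. So participant $i$ has utility $\Pay_i(U)-e_i(N_i)$, and the requester has utility $v(U)-\Pay_A(U)-\Pay_B(U)$. If both participants have non-negative utility, the requester gets at most the first best
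\[v^*=\max_{N_A\in\N_A,\,N_B\in\N_B}\ v(N_AU_GN_B^\top)-e_A(N_A)-e_B(N_B).\]

\begin{assumption}\label{ass}
The sets $\N_A,\N_B$ are non-empty and compact. The costs are non-negative, continuous and monotone on the stochastic matrices. The value $v$ is continuous, monotone and two-sided on $L$. Some maximizer $(N_A^*,N_B^*)$ has $U^*=N_A^*U_GN_B^{*\top}$ non-singular.
\end{assumption}

We write $e_i^*=e_i(N_i^*)$. These are the assumptions of \cite{Kong22}, with compact sets in place of finite ones. Non-singularity cannot be dropped. By Fact~\ref{fact:sing}, a singular $U$ earns Alice exactly what an uninformative effort would earn.

\paragraph{Optimization Goal} As in \cite{Kong22}, the participants select a pure effort equilibrium that maximizes the smaller of their two utilities, and ties are broken against the requester. We call a mechanism \emph{$\epsilon$-optimal} if some exact equilibrium gives both participants positive utility, and every selected equilibrium gives the requester at least $v^*-\epsilon$. The set of equilibria is compact, so a selected equilibrium exists whenever an equilibrium does.

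\begin{theorem}\label{thm:effort}
Under Assumption~\ref{ass}, for every $0<\epsilon\le\frac1{12}$ there is an $\epsilon$-optimal dominantly truthful mechanism with finitely many tasks and non-negative expected payments. Moreover:
\begin{description}
\item[Lipschitz instances] If $v,e_A,e_B$ are Lipschitz, then $O(1/\epsilon)$ tasks suffice. The constant depends only on $C$ and on upper bounds for the Lipschitz constants, $e_A^*$, $e_B^*$ and $1/\sigma(U^*)$.
\item[Finite instances] If $\N_A,\N_B$ are finite, then $O(\log(1/\epsilon))$ tasks suffice. The constant depends on the instance.
\item[Lower bounds] Among dominantly truthful mechanisms with non-negative expected payments, both orders are optimal. For each $\epsilon$, some Lipschitz instance whose parameters above are bounded in terms of $C$ needs $1/(10\epsilon)$ tasks. One fixed finite instance needs $\log_3(1/(6\epsilon))$ tasks for every $\epsilon$.
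\end{description}
\end{theorem}

The next three subsections prove the three parts. The first also proves the general existence claim.

\subsection{Exact Equilibrium for General Effort Sets}\label{sec:general}

Approximating a payment moves each participant's best response, which in turn moves the other's. We avoid this circle by first solving two separate one-person problems. We then change coordinates so that, at the intended equilibrium, each participant faces exactly her one-person problem.

Fix $0<\delta\le1$. By uniform continuity there is $\Lambda\ge1$ such that each $\phi\in\{v,e_A,e_B\}$ satisfies
\begin{equation}\label{eq:mod}
|\phi(X)-\phi(X')|\le\Lambda\|X-X'\|+\delta .
\end{equation}
In a Lipschitz instance, $\Lambda$ does not depend on $\delta$. Put
\[s=\sigma(U^*)\le1,\qquad R=2C/s,\qquad \Gamma=2\Lambda+2(e_A^*+e_B^*+4)/s .\]
We have $\sigma(N_A^*)\ge s$: if $N_A^*+Z$ is singular, then so is $U^*+ZU_GN_B^{*\top}$, which is within $\|Z\|$ of $U^*$. Likewise $\sigma(N_B^*)\ge s$.

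\paragraph{Step 1: One-person payments} For $X\in\Mat$, define
\[d_i(X)=\min_{S\text{ stochastic}}\|SX-N_i^*\|,\qquad f_i(X)=\bigl(e_i^*+4\delta-\Gamma d_i(X)\bigr)_+ .\]
The function $f_i$ is monotone and $\Gamma$-Lipschitz. If $f_i(X)>0$, then $d_i(X)<s/2$, and a minimizing $S$ gives $\sigma(X)\ge\sigma(SX)>s/2$. So Theorem~\ref{thm:smooth} applies to $X\mapsto f_i(RX)/(R\Gamma)$ with $\tau=s/(2R)$. It gives a polynomial $Q_i$, divisible by $\det^2$ and non-negative and strictly monotone on $R\Ball$, with
\[|Q_i-f_i|\le\delta\ \text{ on }R\Ball,\qquad \deg Q_i\le KR\Gamma\log(2R/s)/\delta .\]
The ball $R\Ball$ contains all stochastic matrices. Choose $N_i^\circ\in\N_i$ to maximize $Q_i-e_i$. Comparing with $N_i^*$ gives
\begin{equation}\label{eq:rent}
Q_i(N_i^\circ)-e_i(N_i^\circ)\ge3\delta .
\end{equation}
In particular $f_i(N_i^\circ)>0$, so $d_i^\circ:=d_i(N_i^\circ)<s/2$. Let $S_i$ attain $d_i^\circ$. By monotonicity and \eqref{eq:mod}, $e_i(N_i^\circ)\ge e_i(S_iN_i^\circ)\ge e_i^*-\Lambda d_i^\circ-\delta$. Also $Q_i(N_i^\circ)\le e_i^*+5\delta-\Gamma d_i^\circ$. Substituting both into \eqref{eq:rent} gives
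\begin{equation}\label{eq:close}
\Lambda d_i^\circ\le(\Gamma-\Lambda)d_i^\circ\le3\delta .
\end{equation}

\paragraph{Step 2: The mechanism} Let $H_A=U_GN_B^{\circ\top}$ and $H_B=U_G^\top N_A^{\circ\top}$. The matrix $N_A^*H_AS_B^\top$ is within $d_B^\circ$ of $U^*$. Since $\sigma$ and $v$ are two-sided, \eqref{eq:mod} and \eqref{eq:close} give
\begin{equation}\label{eq:H}
\sigma(H_A)\ge s/2,\qquad v(N_A^*H_A)\ge v(U^*)-4\delta .
\end{equation}
Symmetrically, $\sigma(H_B)\ge s/2$. By Lemma~\ref{lem:sigma}, $\|UH_i^{-1}\|\le C/\sigma(H_i)\le R$ for all $U\in L$. Define
\[\Pay_A(U)=Q_A(UH_A^{-1}),\qquad \Pay_B(U)=Q_B(U^\top H_B^{-1}).\]
Right multiplication commutes with garbling on the left. Hence each map $U\mapsto Q_i(UH_i^{-1})$ is a strictly monotone polynomial MI, and Lemma~\ref{lem:ube} gives a dominantly truthful mechanism. It satisfies $0\le\Pay_i\le e_i^*+5\delta$.

\paragraph{Step 3: Utilities} If Bob chooses $N_B^\circ$ and Alice chooses $N$, then $U=NH_A$ and Alice is paid $Q_A(N)$ in expectation. So $N_A^\circ$ is a best response, and the same holds for Bob. Thus $(N_A^\circ,N_B^\circ)$ is an exact equilibrium, with both utilities at least $3\delta$.

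Now let $U$ come from any selected equilibrium. Then $\Pay_A(U)\ge3\delta$, so $X=UH_A^{-1}$ has $f_A(X)>0$. Let $S$ attain $d=d_A(X)$. We have $\|SU-N_A^*H_A\|=\|(SX-N_A^*)H_A\|\le d$, so \eqref{eq:mod} and \eqref{eq:H} give
\[v(U)\ge v(SU)\ge v(U^*)-\Lambda d-5\delta .\]
Also $\Pay_A(U)\le e_A^*+5\delta-\Gamma d$ and $\Pay_B(U)\le e_B^*+5\delta$. As $\Gamma\ge\Lambda$, the requester gets at least $v^*-15\delta$. Taking $\delta=\epsilon/15$ proves the existence claim and the Lipschitz bound. \qed

\subsection{Finite Effort Sets}\label{sec:finite}

Among the maximizers defining $v^*$, choose $(N_A^*,N_B^*)$ with the largest $|\det U^*|$. Call $U$ \emph{feasible} if some effort pair produces it. For a large enough constant $\Gamma$, the monotone function
\[U\mapsto\Bigl(1-\Gamma\min_{S\text{ stochastic}}\|SU-U^*\|\Bigr)_+\]
vanishes on singular matrices and on the finitely many feasible $U\not\succeq U^*$. It equals $1$ when $U\succeq U^*$. Approximate it within $\frac1{10}$ by Theorem~\ref{thm:main} and divide by $\frac{11}{10}$. We get a strictly monotone polynomial MI $Q:L\to[0,1]$, independent of $\epsilon$, with $Q(U)\ge\frac23$ for $U\succeq U^*$ and $Q(U)\le\frac13$ for all other feasible $U$.

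Let $\mu_k(x)=\Pr[\mathrm{Binomial}(2k+1,x)>k]$. This polynomial is strictly increasing on $[0,1]$ and has $\mu_k(0)=0$. Hoeffding's inequality gives $\mu_k(\frac13)=1-\mu_k(\frac23)\le e^{-k/9}$. Let $\gamma$ be the smallest positive difference between the costs of two effort levels of one participant, or $1$ if there is none. Put $\delta=\min\{\epsilon/4,\gamma\}$ and
\[\Pay_A(U)=(e_A^*+2\delta)\,\mu_k(Q(U)).\]
Define $\Pay_B$ symmetrically, using transposes. For some $k=O(\log(1/\epsilon))$, a feasible $U$ pays Alice between $e_A^*+\frac32\delta$ and $e_A^*+2\delta$ if $U\succeq U^*$, and at most $\frac12\delta$ otherwise. The same holds for Bob. Both payments have degree $O(k)$.

At $(N_A^*,N_B^*)$ both utilities are at least $\frac32\delta$. Suppose Alice deviates to $N$, producing $U$. If $U\not\succeq U^*$, her utility is at most $\frac12\delta$. Otherwise $N_A^*=SN$ for a stochastic $S$, because $U_GN_B^{*\top}$ is invertible. Hence $e_A(N)\ge e_A^*$, and there are two cases.
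\begin{itemize}
\item If $e_A(N)>e_A^*$, her cost rises by at least $\gamma$ and her payment by at most $\frac12\delta<\gamma$.
\item If $e_A(N)=e_A^*$, then $(N,N_B^*)$ is also a maximizer, as $v(U)\ge v(U^*)$. Our choice of $U^*$ forces $|\det S|=1$. So $S$ is a permutation matrix (Lemma~\ref{lem:perm}) and her utility is unchanged.
\end{itemize}
Bob's deviations are symmetric, so $(N_A^*,N_B^*)$ is an exact equilibrium. Any selected equilibrium pays Alice at least $\frac32\delta$, and so has $U\succeq U^*$. The requester then gets at least $v^*-4\delta\ge v^*-\epsilon$. \qed

\subsection{Lower Bounds on the Number of Tasks}

Let $J$ be the all-ones matrix and $N_x=xI+(1-x)J/C$ for $x\in[0,1]$. Then $N_yN_x=N_{xy}$ and $\det N_x=x^{C-1}$. Put $\xi(N)=(|\det N|^{1/(C-1)}-\frac12)_+$. For $0<h\le\frac16$, consider the instance
\begin{gather*}
U_G=I/C,\qquad \N_A=\{N_{1/2},N_{1/2+h},N_1\},\qquad \N_B=\{I\},\\
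e_A(N)=\min\{\xi(N),3h\},\qquad e_B=0,\qquad v(U)=2\min\{\xi(CU),h\}.
\end{gather*}
Alice's three levels cost $0,h,3h$ and have values $0,2h,2h$, so $v^*=h$. The instance satisfies Assumption~\ref{ass}. Its Lipschitz constants, its costs and $1/\sigma(U^*)$ are bounded in terms of $C$.

Take a dominantly truthful $T$-task mechanism with non-negative expected payments. The polynomial $p(x)=\Pay_A(N_x/C)$ has degree at most $T$, and it is non-negative and non-decreasing on $[0,1]$. Suppose that some equilibrium gives the requester at least $h-\epsilon$, where $\epsilon\le h/2$. Alice is not at the lowest level, whose value is $0$. She is not at the highest, since that would require $p(1)\ge3h$. So she chooses the middle level, and $p(\frac12+h)\le h+\epsilon$. Her two incentive constraints then give
\[p(\tfrac12+h)-p(\tfrac12)\ge h,\qquad p(\tfrac12)\le\epsilon,\qquad p(1)\le p(\tfrac12+h)+2h\le4h .\]

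First take $h=2\epsilon$. By the mean value theorem, $p'\ge1$ somewhere in $[\frac12,\frac23]$. Since $|p-2h|\le2h$ on $[0,1]$, Fact~\ref{fact:bern}(b) gives $|p'|\le5hT$ on $[\frac12,\frac23]$. Hence $T\ge1/(10\epsilon)$.

Next fix $h=\frac16$. Then $|p|\le\epsilon$ on $[0,\frac12]$, while $p(\frac23)\ge\frac16$. Fact~\ref{fact:cheb}, in the variable $t=4x-1$, gives $\frac16\le\epsilon\,3^T$. This completes the proof of Theorem~\ref{thm:effort}. \qed

\subsection{Non-negative Realized Payments}

Lemma~\ref{lem:ube} controls only expectations, and its realized payments can be large and negative. Extra tasks remove this drawback. Let $\hat U$ be the empirical distribution of the $T$ report pairs.

\begin{proposition}\label{prop:bounded}
Let $P$ be a polynomial of degree at most $d$, and let $T\ge8C^2d^2$. There is a polynomial $\tilde P$ with $\E[\tilde P(\hat U)]=P(U)$ for all $U\in L$ and
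\[\sup_L|\tilde P-P|\le\frac{8C^2d^2}{T}\sup_L|P| .\]
\end{proposition}
The proof is in Appendix~\ref{app:more}.

\begin{corollary}\label{cor:ll}
The mechanisms of Theorem~\ref{thm:effort} can be chosen so that participant $i$'s realized payment always lies in $[0,e_i^*+\epsilon]$. This takes $O(\epsilon^{-3})$ tasks for Lipschitz instances and $O(\epsilon^{-1}\log^2(1/\epsilon))$ tasks for finite instances.
\end{corollary}
\begin{proof}
Run Section~\ref{sec:general} or~\ref{sec:finite} with $\delta=\epsilon/17$, or with $\min\{\epsilon/17,\gamma\}$ in the finite case. Let $d$ bound the degrees of the payments. With $O(d^2/\delta)$ tasks, Proposition~\ref{prop:bounded} gives $|\tilde\Pay_i-\Pay_i|\le\delta$ on $L$. Pay $\tilde\Pay_i(\hat U)+\delta\in[0,e_i^*+7\delta]$. Adding the same constant to both payments changes neither the equilibria nor their selection, and it costs the requester $2\delta$.
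\end{proof}

\section{Conclusion and Discussion}

Up to an arbitrarily small error, a finite number of tasks can pay any continuous mutual information that vanishes on singular distributions, with exact dominant truthfulness. This freedom is enough to approach the first-best effort incentives in exact equilibrium, and we determined the order of the number of tasks required.

One gap remains in the approximation theorem. The rate $1/T$ is sharp for targets that vanish in a fixed neighborhood of the singular matrices, and for approximation outside such a neighborhood. For general $1$-Lipschitz targets with $F\le\sigma$, we prove only that the worst-case uniform error lies between $c/T$ and $K\log T/T$. We do not know whether the logarithm is necessary.

We also do not claim that the task counts in Corollary~\ref{cor:ll} are optimal, and we have not optimized the dependence on $C$. Finally, as in \cite{Kong22}, the effort guarantee requires the requester to know the instance, although dominant truthfulness holds for every prior.

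\appendix

\section{Basic Approximation Theory}

We use four classical facts. In them, $p$ is a real univariate polynomial of degree at most $T$, where $T\ge1$.

\begin{fact}[Bernstein's inequalities \cite{Boa54,DL93}]\label{fact:bern}
(a) If $q:\R^n\to\R$ is bounded and continuous, and its distributional Fourier transform is supported in $[-\Omega,\Omega]^n$, then $q$ is smooth and each partial derivative of order $k$ is bounded by $\Omega^k\sup|q|$.

(b) If $|p|\le B$ on $[0,1]$, then $|p'(x)|\le TB/\sqrt{x(1-x)}$ for $0<x<1$.
\end{fact}

\begin{fact}[Chebyshev \cite{DL93}]\label{fact:cheb}
If $|p|\le B$ on $[-1,1]$, then $|p(t)|\le B(t+\sqrt{t^2-1})^T$ for $t>1$.
\end{fact}

\begin{fact}[Bernstein \cite{Ber14}]\label{fact:abs}
There is an absolute constant $c_0>0$ such that $\max_{[-1,1]}\bigl||x|-p(x)\bigr|\ge c_0/T$.
\end{fact}

\begin{fact}[Banach \cite{Ban38}]\label{fact:banach}
If a homogeneous polynomial of degree $m$ is bounded by $B$ in absolute value on the Euclidean unit ball, then so is its symmetric $m$-linear form. In particular, its Hessian has operator norm at most $m(m-1)B$ on that ball.
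\end{fact}

\section{Proof of Theorem~\ref{thm:smooth}}\label{app:smooth}

\subsection{Some Linear Algebra}

The first lemma says that a strategy which loses little determinant is close to a relabeling.

\begin{lemma}\label{lem:perm}
Let $S$ be stochastic and $\lambda=|\det S|$. Then $\lambda\le1$, and there is a permutation matrix $\Pi$ with $\|SZ-\Pi Z\|\le6(1-\lambda)\|Z\|$ for all $Z\in\Mat$.
\end{lemma}
\begin{proof}
Draw $\pi(1),\dots,\pi(C)$ independently, with $\pi(j)$ distributed as column $j$ of $S$. The Leibniz formula gives $\lambda\le\Pr[\pi\text{ is a bijection}]\le1$. Given the other values, at most one value of $\pi(j)$ yields a bijection. So every column has an entry that is at least $\lambda$.

If $\lambda>\frac23$, these entries lie in different rows, since otherwise $\Pr[\pi\text{ is a bijection}]\le1-\lambda^2<\lambda$. They define a permutation matrix $\Pi$, and each column of $S-\Pi$ has $\ell_1$ norm at most $2(1-\lambda)$. If $\lambda\le\frac23$, take $\Pi=I$. Each column of $S-\Pi$ then has norm at most $2\le6(1-\lambda)$.
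\end{proof}

Let $m_k(U)$ be the largest absolute value of a $(C-k)\times(C-k)$ minor of $U$. Thus $m_0=|\det|$ and $m_C=1$. For $0<\rho\le1$, define
\[M(U)=\max_{0\le k\le C}\rho^k\,m_k(U).\]
This function is invariant under transposition and under row and column permutations. It is at least $\max\{\rho^C,|\det U|\}$ everywhere, and at most $1$ on $\Ball$.

\begin{lemma}\label{lem:M}
For all $U,Z\in\Mat$ and all stochastic $S$:
\begin{enumerate}
\item[(i)] $M(SU)\ge|\det S|\,M(U)$;
\item[(ii)] $M(U+Z)\le M(U)\min\{e^{\|Z\|/\rho},(1+\|Z\|/\rho)^C\}$;
\item[(iii)] $M(U)=|\det U|$ if $\sigma(U)\ge C\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b_k(W)$ be the largest absolute value of a $k\times k$ minor of $W$, with $b_0=1$. For invertible $U$, Jacobi's identity for complementary minors gives $m_k(U)=|\det U|\,b_k(U^{-1})$.

(i) We may assume that $S$ is invertible and, by continuity, that $U$ is too. For any $k$ columns of $S$, the absolute values of the $k\times k$ minors in those columns sum to at most the product of the column sums, which is $1$. Applying the Cauchy--Binet formula to $U^{-1}=(SU)^{-1}S$ gives $b_k(U^{-1})\le b_k((SU)^{-1})$. Multiplying by $|\det(SU)|$ gives $|\det S|\,m_k(U)\le m_k(SU)$.

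(ii) A minor of $U+Z$ of size $C-k$ is a signed sum of products of a $j\times j$ minor of $Z$ and the complementary minor of $U$ within that submatrix. The latter has size $C-k-j$, so it is at most $\rho^{-k-j}M(U)$ in absolute value. The absolute values of all $j\times j$ minors of $Z$ sum to at most $\|Z\|^j/j!$. Hence
\[M(U+Z)\le M(U)\sum_{j=0}^C\frac{(\|Z\|/\rho)^j}{j!},\]
which implies both bounds.

(iii) By Lemma~\ref{lem:sigma}, $b_k(U^{-1})\le k!\,\sigma(U)^{-k}\le(C/\sigma(U))^k\le\rho^{-k}$.
\end{proof}

\subsection{Smoothing at a Fixed Scale}

\begin{lemma}\label{lem:core}
There is a constant $A=A(C)\ge1$ with the following property. Let $0<\rho\le1/e$, and let $n$ be a positive integer with
\[\kappa:=A\log(1/\rho)/n\le\rho .\]
Let $f:\Mat\to[0,1]$ be monotone, $1$-Lipschitz, and zero wherever $\sigma\le C\rho$. Then there is a polynomial $G$ of degree at most $(16C+32)n$ such that $P=\det^2\cdot G$ satisfies, for $U\in\Ball$ and stochastic $S$,
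\[|P(U)-f(U)|\le K\kappa,\qquad P(SU)\le P(U)-\frac{1-|\det S|}{n}\det(U)^2 .\]
If $f$ is two-sided, so is $P$ on $\Ball$.
\end{lemma}

\begin{proof}
We write $\lambda=|\det S|$ and let $\Pi$ be given by Lemma~\ref{lem:perm}. The constants in Steps 1 and 2 do not depend on $A$, which we choose at the end of Step 2. The hypothesis $\kappa\le\rho$ implies $n\rho\ge1$.

\paragraph{Step 1: Adding slack} Put
\[a=\frac1{\log(1/\rho)}\in(0,1],\qquad w=M^{a-2},\qquad g=fM^{-2}+\kappa w .\]
Since $M\ge\rho^C$, we have $M^{-2}\le e^Cw$ and $0\le g\le2\rho^{-2C}\le2n^{2C}$. By Lemma~\ref{lem:M}(iii), $M=|\det|$ wherever $f>0$. Therefore
\begin{equation}\label{eq:target}
{\det}^2\cdot g=f+\kappa\,{\det}^2\cdot w .
\end{equation}
On $\Ball$ we have $w\ge1$ and $\det^2\cdot w\le M^a\le1$.

Lemma~\ref{lem:M}(i) gives $\lambda^2M(SU)^{-2}\le M(U)^{-2}$ and $\lambda^2w(SU)\le\lambda^aw(U)$. We also have $1-\lambda^a\ge a(1-\lambda)$ and $\kappa a=A/n$. As $f$ is monotone, for all $U\in\Mat$,
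\begin{equation}\label{eq:slack}
\lambda^2g(SU)\le g(U)-\frac An(1-\lambda)\,w(U).
\end{equation}

Next we bound the slope of $g$ at $U$, by which we mean $\limsup_{Z\to0}|g(U+Z)-g(U)|/\|Z\|$. Since $f$ is $1$-Lipschitz and vanishes on singular matrices, $f\le\sigma$. Near a point where $f>0$ we have $fM^{-2}=f/\det^2$, and the partial derivatives of $\log|\det|$ are the entries of $U^{-1}$. So at such a point the slope of $fM^{-2}$ is at most $(1+2f/\sigma)M^{-2}\le3M^{-2}$. At a point where $f=0$, it is at most $M^{-2}$. By Lemma~\ref{lem:M}(ii), the slope of $\kappa w$ is at most $2\kappa w/\rho\le2w$. Altogether, $g$ is locally Lipschitz with slope at most $Kw$.

Put $\theta(Z)=(1+\|Z\|/\rho)^{2C}$. Applying Lemma~\ref{lem:M}(ii) in both directions gives
\begin{equation}\label{eq:temper}
w(U)/\theta(Z)\le w(U+Z)\le w(U)\,\theta(Z).
\end{equation}
Integrating the slope along a segment, we obtain for all $V\in\Mat$ and $\|Z_1\|,\|Z_2\|\le\|Z\|$,
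\begin{equation}\label{eq:lip}
|g(V+Z_1)-g(V+Z_2)|\le K\,\|Z_1-Z_2\|\,w(V)\,\theta(Z).
\end{equation}

\paragraph{Step 2: Convolution} Let $Y$ be a random matrix with independent entries of density proportional to $(\sin y/y)^{2C+4}$. Put $Z=Y/n$ and
\[q(U)=\E\,g(U+Z).\]
The entries of $Y$ have finite moments of order $2C+1$, and $\|Z\|/\rho\le\|Y\|$. Hence
\[\E\bigl[\|Z\|\,\theta(Z)\bigr]\le K/n,\qquad \E\bigl[1/\theta(Z)\bigr]\ge1/K_1 .\]
By \eqref{eq:lip}, $|q-g|\le Kw/n$. With \eqref{eq:target}, this gives
\begin{equation}\label{eq:approx}
|{\det}^2\cdot q-f|\le\kappa+K/n\quad\text{on }\Ball .
\end{equation}

The matrices $\Pi Z$ and $Z$ have the same law, so $q(SU)=\E\,g(SU+\Pi Z)$. Apply \eqref{eq:lip} with $V=SU$, $Z_1=\Pi Z$ and $Z_2=SZ$. Using Lemma~\ref{lem:perm} and $\lambda^2w(SU)\le w(U)$, we get
\[\lambda^2q(SU)\le\E\bigl[\lambda^2g(S(U+Z))\bigr]+\frac{K_2}{n}(1-\lambda)\,w(U).\]
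By \eqref{eq:slack} and \eqref{eq:temper}, the expectation on the right is at most $q(U)-\frac{A}{K_1n}(1-\lambda)w(U)$. We choose $A=\max\{1,K_1(K_2+2)\}$. As $w\ge1$ on $\Ball$,
\begin{equation}\label{eq:qmono}
\lambda^2q(SU)\le q(U)-\frac2n(1-\lambda)\qquad(U\in\Ball).
\end{equation}

\paragraph{Step 3: Truncation} Let $\Omega=(2C+4)n$. The Fourier transform of the density of $Z$ is supported in $[-\Omega,\Omega]^{C\times C}$, and hence so is that of $q$. Also $|q|\le2n^{2C}$. Let $G$ be the Taylor polynomial of $q$ at $0$ of degree $d=8\Omega$, and let $r=G-q$. By Fact~\ref{fact:bern}(a) and Taylor's theorem, $r$ and its first partial derivatives are bounded on $\Ball$ by
\[2n^{2C}\,\frac{\Omega^{d+1}}{d!}\le2n^{2C}\,\Omega\,e^{-8\Omega}\le\frac1{8n}.\]
Here we used $d!\ge(d/e)^d$, $e^2\le8$, $n^{2C+1}\le e^{\Omega}$ and $16\Omega\le e^{\Omega}$.

The functions $g$, $q$, $G$ and $r$ are invariant under row permutations. So for $U\in\Ball$, Lemma~\ref{lem:perm} gives
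\[\lambda^2r(SU)-r(U)=\lambda^2\bigl(r(SU)-r(\Pi U)\bigr)-(1-\lambda^2)\,r(U)\le\frac{(6+2)(1-\lambda)}{8n}.\]
Adding \eqref{eq:qmono} yields $\lambda^2G(SU)\le G(U)-(1-\lambda)/n$. Multiplying by $\det(U)^2$ gives the monotonicity claim. The approximation claim follows from \eqref{eq:approx}, $|r|\le1/(8n)$ and $\kappa\ge1/n$.

Finally, the construction of $P$ from $f$ commutes with transposition. If $f$ is two-sided, the same argument applied to $U\mapsto f(U^\top)$ shows that $U\mapsto P(U^\top)$ is monotone.
\end{proof}

\subsection{Choosing the Scale}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\ell=\log\min\{T,1/\tau\}\ge\log2$. If $T$ is below a threshold depending only on $C$, then $P=\det^2$ works once $K$ is large enough. Otherwise put
\[n=\Bigl\lfloor\frac{T-2C}{16C+32}\Bigr\rfloor,\qquad \rho=\max\Bigl\{\frac\tau C,\ \frac{A\log n}{n}\Bigr\}.\]
For $T$ above the threshold, $1/n\le\rho\le1/e$. Hence $\kappa=A\log(1/\rho)/n\le\rho$. Also $\log(1/\rho)\le\log\min\{n,C/\tau\}\le K\ell$, so $\kappa\le K\ell/T$.

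Moving from $U$ toward a nearest singular matrix shows that $f(U)\le(\sigma(U)-\tau)_+$. So $\tilde f=(f-(C\rho-\tau))_+$ vanishes wherever $\sigma\le C\rho$, and Lemma~\ref{lem:core} applies to $\tilde f$. If $\rho=\tau/C$, then $\tilde f=f$. Otherwise $1/\tau>n/(CA\log n)$, so $\log n\le K\ell$ for large $T$, and $|f-\tilde f|\le C\rho\le K\ell/T$. In both cases the polynomial $P$ from Lemma~\ref{lem:core} has degree at most $T$ and is within $K\ell/T$ of $f$ on $\Ball$.

By Lemma~\ref{lem:perm}, $|\det S|<1$ unless $S$ is a permutation matrix, so $P$ is strictly monotone. Taking $S$ singular gives $P(U)\ge P(SU)=0$.
\end{proof}

\section{Additional Proofs}\label{app:more}

\begin{proof}[Proof of Fact~\ref{fact:sing}]
The argument follows the zero-row idea of \cite{Kong26}. Write the MI as a homogeneous polynomial $P$, by multiplying its terms by powers of $\sum_{ij}u_{ij}$. Then $P$ is non-negative and monotone on all non-negative matrices, and it vanishes on those of rank one.

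Let $U$ have a zero last row and positive entries elsewhere. Fix $i<C$, let $u$ be row $i$ of $U$, and let $\mathbf e_1,\dots,\mathbf e_C$ be the standard basis columns. For a row vector $y\ge0$, put
\[\psi(y)=P(U+\mathbf e_Cy)-P(U+\mathbf e_iy).\]
Merging row $C$ into row $i$ is a garbling, so $\psi\ge0$. If $y$ is a multiple of $u$, a random split undoes the merge, so $\psi(y)=0$. Thus $\nabla\psi(0)$ is non-negative and orthogonal to the positive vector $u$, and must be zero. That is, $\partial_{ij}P(U)=\partial_{Cj}P(U)$ for all $i,j$.

It follows that $P$ is constant on the convex set of such matrices $U$ with given column sums. This set contains a matrix of rank one, so $P(U)=0$. Then $P(SU)=0$ for every stochastic $S$. Every product $XY$ of positive matrices of sizes $C\times(C-1)$ and $(C-1)\times C$ has this form. So the polynomial $P(XY)$ vanishes on an open set, and hence identically. Every singular matrix is a product $XY$ of real matrices of these sizes.
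\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $(\mathcal EP)(U)=\E[P(\hat U)]$. Multinomial moments of order at most $d$ are polynomials of degree at most $d$, so $\mathcal E$ maps the space of such polynomials on $L$ to itself. We show that $\mathcal E$ is within $\eta=4C^2d^2/T\le\frac12$ of the identity, in the operator norm for the supremum norm on this space. The Neumann series then gives $\tilde P=\mathcal E^{-1}P$ with $\sup_L|\tilde P-P|\le2\eta\sup_L|P|$, as required.

Assume $\sup_L|P|=1$, and write $P$ as a homogeneous polynomial of degree $d$. Index the $C^2$ entries by $j$ and put $H(x)=P((x_j^2)_j)$. Then $|H|\le1$ on the Euclidean unit ball. By Fact~\ref{fact:banach}, its Hessian has norm at most $4d^2$ there. Since $H$ is even in each coordinate, $|\partial_jH(x)|\le4d^2|x_j|$ on the ball.

Let $x_j=\sqrt{u_j}$ and $y_j=\sqrt{\hat u_j}$. From $\E y_j^2=x_j^2$ we get $2x_j\E[y_j-x_j]=-\E(y_j-x_j)^2$. So in the Taylor expansion of $\E H(y)-H(x)$, the linear term and the remainder are each at most $2d^2\sum_j\E(y_j-x_j)^2$ in absolute value. Finally, $\E(y_j-x_j)^2\le\mathrm{Var}(\hat u_j)/u_j\le1/T$ if $u_j>0$, and it is zero otherwise. Hence $|\mathcal EP-P|\le\eta$ on $L$.
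\end{proof}

\end{document}
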